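\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\BR}{\mathrm{BR}}

\title{A Short Proof of Persuasive Selection\\ in Monotone Signaling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng (2025) shows that in monotone signaling games the lexicographically maximum sequential equilibrium (LMSE) is most persuasive, and uniquely so up to the sender's payoffs. This paper gives a short, self-contained proof. A recursion assigns one number to each type of the sender. In every equilibrium, this number is an upper bound on what the type can obtain once the higher types have left its pool. It is also a lower bound on the type's payoff in the LMSE. The two bounds together yield the unraveling. The argument also proves that an LMSE exists. When the receiver's action responds strictly to beliefs, it strengthens uniqueness of the outcome from generic priors to all priors.
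\end{abstract}

\noindent\textbf{JEL Codes:} C70, C72, D82

\section{Introduction}

Signaling games such as that of \citet{spence73} usually have many equilibria, so a prediction requires a rule for choosing among them. \citet{zeng} proposes such a rule, \emph{persuasiveness}. One equilibrium is more persuasive than another if it has a message whose senders can all be won over. Those who like the challenger better move first. Their departure changes the receiver's inference about those who stay, who then follow one after another. Zeng's main theorem states that, in monotone signaling games, the lexicographically maximum sequential equilibrium (LMSE) of \citet*{mop} wins this contest against every equilibrium with different sender payoffs. A companion theorem states that only equilibria with the LMSE payoffs do so.

The existing proof is by contradiction. If the unraveling stops at some type, an induction with four cases builds an equilibrium of the game truncated at that type. A result of \citet*{mop} then extends this equilibrium to the whole game, where it lexicographically dominates the LMSE. The existence of an LMSE is taken from the same source.

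This paper gives a direct proof that constructs a single equilibrium and relies on no earlier result about signaling games. Let $v_j$ be the most that type $j$ can obtain as the highest member of a pool $\{i,\dots,j\}$, subject to one constraint: type $i-1$ would get at most $v_{i-1}$ by imitating the pool. The proof rests on two facts.

First, in any equilibrium, type $j$ obtains at most $v_j$ once the types above $j$ are removed from its pool. This is almost immediate, because what remains of the pool satisfies the constraint. Second, the pools that solve these problems fit together into an LMSE in which every type $j$ obtains at least $v_j$. Hence a type who has been deserted by the higher types is always willing to follow them to the LMSE, which is what unraveling requires.

We prove both of Zeng's theorems under their original assumptions. We also revisit the third theorem of that paper, on generic uniqueness of the outcome. If the receiver's action responds strictly to beliefs, a property that the original proofs use tacitly, uniqueness holds for every prior. An example shows that without this property it can fail on an open set of priors.

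Sections~\ref{sec:setup} and~\ref{sec:persuasive} recall the model and the criterion. Section~\ref{sec:monotone} introduces the recursion and states the results. Section~\ref{sec:discussion} examines the assumptions, Section~\ref{sec:literature} describes earlier work, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proofs} contains the complete proofs.

\section{Setup}\label{sec:setup}

A sender learns a type $t\in T$, drawn from a full-support prior $p$, and picks a message $m\in M$. A receiver sees $m$ and picks an action $a\in A$. Their payoffs are $u_S(t,m,a)$ and $u_R(t,m,a)$. We call a pair $x=(m,a)$ an \emph{offer} and write $u_t(x)=u_S(t,m,a)$. One offer is \emph{lower} than another if its message is strictly smaller. The receiver's best response to $m$ under the belief $\mu$ is $\BR(m,\mu)$; it will be unique under the assumptions below. For a nonempty $K\subseteq T$, we write $\BR(m,K)$ when the belief is $p$ conditioned on $K$.

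As in \citet[Section~4]{zeng}, we work with pure strategies. An \emph{equilibrium} $\sigma$ consists of strategies $\sigma_S:T\to M$ and $\sigma_R:M\to A$, and a belief after each message. Each type's message is optimal given $\sigma_R$, each action is a best response to the belief, and beliefs follow Bayes' rule after messages that are sent. The payoff of type $t$ is $u_t(\sigma)$. Two equilibria are \emph{payoff-equivalent} if every type has the same payoff in both.

A \emph{pool} of $\sigma$ is the set $P$ of all types who send a given on-path message $m$; it may be a singleton. The offer of this pool is $(m,\BR(m,P))$. The \emph{outcome} of $\sigma$ lists the offer of each type.

\section{Persuasive Selection}\label{sec:persuasive}

The following definitions are those of \citet{zeng}, written for pure strategies. Let $\sigma'$ be a challenger to $\sigma$, and consider an on-path message of $\sigma'$ with pool $P'$. Split this pool into
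\[
W=\{t\in P' : u_t(\sigma')\ge u_t(\sigma)\}
\qquad\text{and}\qquad L=P'\setminus W .
\]

\begin{definition}\label{def:unravel}
The message \emph{triggers an unraveling} of $\sigma$ if two conditions hold.
\begin{enumerate}
\item[(i)] Some $t\in W$ has $u_t(\sigma')>u_t(\sigma)$.
\item[(ii)] There is a ranking $f:L\to\mathbb R$ such that every $j\in L$ satisfies
\begin{equation}\label{eq:unravel}
u_j(\sigma')\ \ge\ u_j\bigl(m,\BR(m,U_j)\bigr).
\end{equation}
Here $m=\sigma_S(j)$, and $U_j$ is the pool of $j$ in $\sigma$ after the removal of $W$ and of all $t\in L$ with $f(t)>f(j)$.
\end{enumerate}
\end{definition}

\begin{definition}
An equilibrium $\sigma'$ is \emph{more persuasive} than $\sigma$ if one of its on-path messages triggers an unraveling of $\sigma$. It is \emph{most persuasive} if it is more persuasive than every equilibrium to which it is not payoff-equivalent.
\end{definition}

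\section{Monotone Signaling Games}\label{sec:monotone}

A \emph{monotone signaling game} is one that satisfies the next four assumptions.

\begin{assumption}[Continuity and Concavity]\label{a:cont}
$T=\{1,\dots,n\}$, the sets $M$ and $A$ are closed real intervals, both payoffs are continuous in $(m,a)$, and $u_R$ is strictly concave in $a$.
\end{assumption}

Following \citet{zeng}, we take best responses to exist, which is automatic when $A$ is bounded. Then $\BR(m,\mu)$ is a single action and is continuous in $m$.

\begin{assumption}[Monotonicity]\label{a:mono}
$u_S$ is strictly increasing in $a$, and $\partial u_R/\partial a$ is strictly increasing in $t$.
\end{assumption}

\begin{assumption}[Single-Crossing]\label{a:sc}
If $x$ is lower than $y$ and $t<t'$, then $u_t(x)\le u_t(y)$ implies $u_{t'}(x)<u_{t'}(y)$.
\end{assumption}

We also use the contrapositive: if a type weakly prefers the lower of two offers, then all lower types strictly prefer it. For $i\le j$, write
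\[
[i,j]=\{i,\dots,j\},\qquad b_{ij}(m)=\BR(m,[i,j]),\qquad z_{ij}(m)=\bigl(m,b_{ij}(m)\bigr).
\]
Thus $z_{ij}(m)$ is the offer that the types $[i,j]$ would get by pooling at $m$.

\begin{assumption}[Extreme Messages]\label{a:ext}
$M=[m^l,m^h]$, and
\begin{enumerate}
\item[(a)] $u_t(z_{11}(m^l))\ge u_t(z_{11}(m))$ for all $t$ and $m$;
\item[(b)] $u_t(z_{nn}(m^h))<u_t(z_{11}(m^l))$ for all $t<n$.
\end{enumerate}
\end{assumption}

\begin{definition}
An equilibrium \emph{lex-dominates} another if their payoffs differ for some type and the highest such type strictly prefers the former. An \emph{LMSE} is an equilibrium that no equilibrium lex-dominates.
\end{definition}

We define numbers $v_1,\dots,v_n$ in that order. Say that an offer $x$ \emph{deters} type $h$ if $u_h(x)\le v_h$; by convention, every offer deters $h=0$. Set
\begin{equation}\label{eq:v}
v_j=\max\Bigl\{u_j\bigl(z_{ij}(m)\bigr)\ :\ 1\le i\le j,\ \ m\in M,\ \ z_{ij}(m)\text{ deters }i-1\Bigr\}.
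\end{equation}
We call this \emph{problem $j$}. Its feasible set of pairs $(i,m)$ is compact and contains every $(1,m)$, so the set of solutions is nonempty and compact. Let $m_j$ be the smallest message in any solution, let $i_j$ be the largest $i$ such that $(i,m_j)$ is a solution, and put $x_j=z_{i_jj}(m_j)$.

Next, partition $T$ into \emph{blocks}, starting from the highest type. The first block is $[i_n,n]$. The second is $[i_j,j]$ with $j=i_n-1$, and so on until type $1$ is covered. The \emph{top} of a block is its highest type. If $t$ lies in the block with top $j$, assign it the offer $x_j$ and put $w_t=u_t(x_j)$.

\begin{proposition}\label{prop:lmse}
In any monotone signaling game, this assignment is the outcome of an equilibrium. The LMSE are exactly the equilibria with payoffs $(w_1,\dots,w_n)$.
\end{proposition}

\begin{example}[Three Types]
Take the game of \citet*{mop} that appears as Example~2 in \citet{zeng}, with $M=[0,5]$. Here $u_t(m,a)=a-m/t$, the action is the expected type, and $p=(0.35,0.20,0.45)$. We have $v_1=1$. In problem~2, the choices $i=1,2$ yield $15/11$ and $3/2$, so $v_2=3/2$. In problem~3, the choices $i=1,2,3$ yield $21/10$, $83/39$ and $2$, so $v_3=83/39$ and $i_3=2$. The blocks are $\{1\}$ and $\{2,3\}$, with messages $0$ and $22/13$, and $w=(1,\,24/13,\,83/39)$. In the equilibrium where everyone sends $0$, type~2 gets $21/10>w_2$. Once type~3 leaves, this falls to $15/11\le v_2\le w_2$.
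\end{example}

The main result is Theorem~1 of \citet{zeng}.

\begin{theorem}\label{thm:main}
In any monotone signaling game, every LMSE is most persuasive.
\end{theorem}

Proof Sketch: Given another equilibrium, use the LMSE message of the highest type whose payoffs differ, and let higher types leave first. When the turn of type $j$ comes, its pool has shrunk to an interval $[i,j]$. If $m$ is the message of that pool, then
\[
u_j\bigl(z_{ij}(m)\bigr)\ \le\ v_j\ \le\ w_j ,
\]
which is \eqref{eq:unravel}. See Appendix~\ref{pf:main}.

\begin{theorem}\label{thm:unique}
In any monotone signaling game, no equilibrium is more persuasive than an LMSE. Hence all most persuasive equilibria are payoff-equivalent.
\end{theorem}

Proof Sketch: A challenger can attract only the low end of some pool of the LMSE. The departure of these types does not hurt those who stay, so the unraveling stops. See Appendix~\ref{pf:unique}.

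\medskip
Uniqueness of the outcome calls for two more conditions. The first is Assumption~5 of \citet{zeng}. The second is the strictness property mentioned in the introduction.

\begin{assumption}[Quasi-Concavity]\label{a:qc}
For every type $t$ and belief $\mu$, the function $m\mapsto u_t(m,\BR(m,\mu))$ is strictly quasi-concave.
\end{assumption}

\begin{assumption}[Strict Response]\label{a:strict}
$b_{ij}(m)<b_{i+1,j}(m)$ for all $m$ and all $i<j$.
\end{assumption}

\begin{theorem}\label{thm:outcome}
In a monotone signaling game that satisfies A\ref{a:qc} and A\ref{a:strict}, all most persuasive equilibria have the outcome of Proposition~\ref{prop:lmse}. No genericity of the prior is needed.
\end{theorem}

The proof is in Appendix~\ref{pf:outcome}.

\section{Discussion}\label{sec:discussion}

\subsection{Corner Solutions}

By A\ref{a:mono} and the first-order condition, A\ref{a:strict} holds whenever best responses are interior, as in the job market model. \citet{zeng} does not list it as an assumption, but does treat a better belief as raising the action strictly (see Case~1.2 in the proof of Theorem~1 there). Our Theorems~\ref{thm:main} and~\ref{thm:unique} do not need it. For uniqueness of the outcome, even generic uniqueness, it cannot simply be dropped.

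\begin{example}[A Capped Action]
Let $T=\{1,2\}$, $M=[0,2]$, $A=[0,1]$, and
\[
u_1(m,a)=a-m,\qquad u_2(m,a)=a-\tfrac14(m-a)^2,\qquad u_R(t,m,a)=-(a-2t+2)^2 .
\]
Then $\BR(m,\mu)=\min\{1,2\mu(2)\}$. To check A\ref{a:sc}, put $d=m-a\in[-1,2]$. We have $u_1=-d$ and $u_2=m-(d+d^2/4)$, and $d+d^2/4$ is increasing on this range. The rest of A\ref{a:cont}--A\ref{a:qc} is immediate.

Suppose $p(2)\ge 1/2$. The recursion assigns the offer $(0,0)$ to type~1 and $(1,1)$ to type~2, so $w=(0,1)$. Pooling at the offer $(1,1)$, with action $0$ after all other messages, is another equilibrium with the same payoffs. By Proposition~\ref{prop:lmse} and Theorem~\ref{thm:main} both are most persuasive, yet their outcomes differ.
\end{example}

\subsection{The Message Space}

The proofs never use A\ref{a:ext}(a). They also apply to $M=[m^l,\infty)$ if there is an $m^h$ such that $u_t(z_{nn}(m))<u_t(z_{11}(m^l))$ for all types $t$ and all $m\ge m^h$. In that case no message above $m^h$ can solve \eqref{eq:v}, so the maxima exist and nothing else changes. This covers the usual job market model with unbounded education.

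\section{Related Literature}\label{sec:literature}

The criterion and the three theorems are due to \citet{zeng}; our Theorem~\ref{thm:outcome} modifies the third as explained above. We also keep three ideas from the original proofs: the choice of message and ranking for Theorem~\ref{thm:main}, the choice of the type at which unraveling fails for Theorem~\ref{thm:unique}, and the final perturbation for Theorem~\ref{thm:outcome}. Our contribution is to derive everything else from \eqref{eq:v}.

\citet*{mop} introduce the LMSE and show that it is undefeated. Their method compares equilibria of games from which the high types have been deleted. The number $v_j$ plays the role of type $j$'s best payoff in such a truncated game, but it is defined by a maximization with one constraint and without reference to equilibria. This is why we need not extend equilibria from one game to another.

Defining reservation payoffs type by type is an old idea. Restricting \eqref{eq:v} to $i=j$ gives the familiar recursion for the least-cost separating outcome, which is associated with \citet{riley} and selected in \citet{chosobel}. In insurance markets, \citet{spence78}, building on \citet{miyazaki}, defines reservation utilities through a sequence of programs that allow cross-subsidies. Pools that each break even belong to the equilibrium of \citet{wilson}, whose link with the LMSE is noted by \citet{zeng}. Problem~\eqref{eq:v} is a recursion in this tradition, adapted to pooling in a signaling game.

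\section{Concluding Remarks}\label{sec:conclusion}

Persuasive selection in monotone signaling games comes down to one inequality: a type at the top of a truncated pool gets at most $v_j$, and the LMSE gives that type at least $v_j$. The recursion behind this inequality also computes the selected outcome.

We have not treated mixed strategies or discrete messages. For Theorems~\ref{thm:main} and~\ref{thm:unique}, the connectedness of $M$ is used only once, in Lemma~\ref{lem:slack}. An extension to discrete messages would have to replace that step.

\appendix

\section{Proofs}\label{sec:proofs}

We begin with two standard observations, which we use throughout.

\emph{Better pools get higher actions.} Raising $i$ or $j$ improves the belief conditional on $[i,j]$ in the sense of first-order stochastic dominance. By A\ref{a:mono}, this weakly raises the receiver's expected marginal payoff at every action. So $b_{ij}(m)$ is nondecreasing in $i$ and in $j$. Since $(1,m)$ is feasible in problem $t$, it follows that
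\begin{equation}\label{eq:floor}
u_t\bigl(z_{11}(m)\bigr)\le u_t\bigl(z_{1t}(m)\bigr)\le v_t\qquad\text{for all $t$ and $m$.}
\end{equation}

\emph{Sorting.} Suppose that type $t$ weakly prefers $x$ to $y$, that a type $t'>t$ weakly prefers $y$ to $x$, and that $x\ne y$. Then $x$ is lower than $y$, because A\ref{a:mono} rules out equal messages and A\ref{a:sc} rules out $y$ being lower. By A\ref{a:sc}, all types below $t$ strictly prefer $x$, and all types above $t'$ strictly prefer $y$. In particular, equilibrium messages are nondecreasing in the type, so every pool is an interval.

\begin{lemma}\label{lem:slack}
Let $i\le j$, and let $x=(m,a)$ deter $i-1$, with $a\le b_{ij}(m)$. Then $u_j(x)\le v_j$. If equality holds, then $a=b_{ij}(m)$ and $(i,m)$ solves problem $j$.
\end{lemma}

\begin{proof}
If $z_{ij}(m)$ deters $i-1$, then $u_j(x)\le u_j(z_{ij}(m))\le v_j$, and both claims follow. Otherwise $i>1$ and, by A\ref{a:ext}(b) and \eqref{eq:floor},
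\[
u_{i-1}\bigl(z_{ij}(m)\bigr)>v_{i-1}>u_{i-1}\bigl(z_{nn}(m^h)\bigr)\ge u_{i-1}\bigl(z_{ij}(m^h)\bigr).
\]
By continuity, some $m'>m$ satisfies $u_{i-1}(z_{ij}(m'))=v_{i-1}\ge u_{i-1}(x)$. Then $(i,m')$ is feasible in problem $j$, and A\ref{a:sc} gives $u_j(x)<u_j(z_{ij}(m'))\le v_j$.
\end{proof}

\begin{lemma}[Upper Bound]\label{lem:upper}
Let $[i,k]$ be a pool of an equilibrium $\sigma$, with message $m$. For every $j\in[i,k]$, the offer $z_{ij}(m)$ deters $i-1$, and hence $u_j(z_{ij}(m))\le v_j$. In particular, $u_k(\sigma)\le v_k$.
\end{lemma}

\begin{proof}
We use induction over the pools, from the lowest up. If $i=1$, there is no constraint to check. Otherwise $i-1$ is the highest type of the preceding pool, so
\[
u_{i-1}\bigl(z_{ij}(m)\bigr)\le u_{i-1}\bigl(z_{ik}(m)\bigr)\le u_{i-1}(\sigma)\le v_{i-1}. \qedhere
\]
\end{proof}

\begin{lemma}[Lower Bound]\label{lem:lower}
For every type, $w_t\ge v_t$, with equality exactly when $t$ is the top of a block. The assignment of offers to blocks is the outcome of an equilibrium $\sigma^*$.
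\end{lemma}

\begin{proof}
A top $j$ has $w_j=v_j$ by definition. Let $i_j\le t<j$, and suppose that $w_t\le v_t$. Then $x_j$ deters $t$, its action is at most $b_{t+1,j}(m_j)$, and $u_j(x_j)=v_j$. By Lemma~\ref{lem:slack}, $(t+1,m_j)$ solves problem $j$. This contradicts the maximality of $i_j$, so $w_t>v_t$.

\emph{No type gains from the offer of a lower block.} Let $j$ be a top and $t>j$. The offer $x_j$ deters $j$, and its action is at most $b_{j+1,t}(m_j)$. Lemma~\ref{lem:slack} gives $u_t(x_j)\le v_t\le w_t$.

\emph{No type gains from the offer of a higher block.} Let $h<j$ be consecutive tops, so that $h=i_j-1$. Type $h$ weakly prefers $x_h$ to $x_j$, because $x_j$ deters $h$. Type $j$ weakly prefers $x_j$ to $x_h$, by the previous paragraph. By sorting, either $x_h=x_j$ or $m_h<m_j$, and in both cases every type $t\le h$ weakly prefers $x_h$ to $x_j$. Chaining these comparisons over consecutive blocks proves the claim.

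It also follows that blocks with the same message have the same action. This action is optimal for the receiver against each such block, hence against their union. After any unused message, let the receiver believe that the type is $1$ and best respond. By \eqref{eq:floor}, such a message gives type $t$ at most $v_t\le w_t$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $[i,k]$ be a pool of an equilibrium $\sigma$. If $u_s(\sigma)>w_s$ for some $s\in[i,k]$, then $s<k$ and $u_k(\sigma)<w_k$.
\end{lemma}

\begin{proof}
Let $x=z_{ik}(m)$ be the offer of the pool. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $u_k(x)\le v_k\le w_k$, so $s<k$. Suppose that both inequalities are equalities. The first shows that $(i,m)$ solves problem $k$, so $m_k\le m$. The second shows that $k$ is a top, so $x_k$ is on the path of $\sigma^*$. Type $k$ is indifferent between $x_k$ and $x$. Hence type $s$ weakly prefers $x_k$, by A\ref{a:sc} if $m_k<m$ and by A\ref{a:mono} if $m_k=m$. So $u_s(x)\le u_s(x_k)\le w_s$, a contradiction.
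\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lmse}]
Lemma~\ref{lem:lower} provides an equilibrium $\sigma^*$ with payoffs $w$. Let $\sigma$ be an equilibrium with other payoffs, and let $s$ be the highest type with $u_s(\sigma)\ne w_s$. By Lemma~\ref{lem:top}, $u_s(\sigma)<w_s$. So every equilibrium with payoffs $w$ lex-dominates $\sigma$ and is not lex-dominated by it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Let $\overline\sigma$ be an LMSE, so that its payoffs are $w$, and let $\sigma$ be an equilibrium with other payoffs. Let $s$ be the highest type with $u_s(\sigma)\ne w_s$. As we just saw, $u_s(\sigma)<w_s$. Let $Q$ be the pool of $s$ in $\overline\sigma$, and let $y$ be its offer. We show that the message of $Q$ triggers an unraveling of $\sigma$ with the ranking $f(t)=t$. Type $s$ gives condition~(i).

Take $j\in L$, that is, $j\in Q$ with $u_j(\sigma)>w_j$. Then $j<s$. Let $[i,k]$ be the pool of $j$ in $\sigma$, and let $x=z_{ik}(m)$ be its offer. We have
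\[
u_j(x)>w_j=u_j(y)\qquad\text{and}\qquad u_s(x)\le u_s(\sigma)<u_s(y).
\]
By sorting, all types $t\le j$ strictly prefer $x$, and all types $t\ge s$ strictly prefer $y$. This determines $U_j$.
\begin{itemize}
\item A type $t>s$ has $u_t(\sigma)=w_t\ge u_t(y)>u_t(x)$, so it is not in $[i,k]$. Hence $k\le s$, and $[j,k]\subseteq Q$. Every type of $[i,k]$ above $j$ is therefore in $W$ or is ranked above $j$, and is removed.
\item A type $t\in[i,j]$ is not ranked above $j$. It is not in $W$ either, since $t\in Q$ implies $u_t(\sigma)=u_t(x)>u_t(y)=w_t$. So it stays.
\end{itemize}
Thus $U_j=[i,j]$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give
\[
u_j\bigl(m,\BR(m,U_j)\bigr)=u_j\bigl(z_{ij}(m)\bigr)\le v_j\le w_j=u_j(\overline\sigma),
\]
which is \eqref{eq:unravel}. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{pf:unique}

Suppose that a message of an equilibrium $\sigma$ triggers an unraveling of an LMSE $\overline\sigma$, with ranking $f$. Let $[i,k]$ be the pool of this message, and let $x$ be its offer. By condition~(i), some $s\in[i,k]$ has $u_s(x)>w_s$. By Lemma~\ref{lem:top}, $s<k$ and $u_k(x)<w_k$. Let $[i',k']$ be the pool of $k$ in $\overline\sigma$, and let $y=z_{i'k'}(\overline m)$ be its offer. Since
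\[
u_s(x)>w_s\ge u_s(y)\qquad\text{and}\qquad u_k(x)<u_k(y),
\]
sorting shows that $x$ is lower than $y$ and that all types below $s$ strictly prefer $x$. If $i>1$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $u_{i-1}(y)<u_{i-1}(x)\le v_{i-1}\le w_{i-1}$, so $i-1\notin[i',k']$. Hence $i\le i'$, which also holds if $i=1$.

Let $c\le k$ be the lowest type in $[i',k']$ who strictly prefers $y$ to $x$. The types of $[i',k']$ below $c$ are in $W$. Those in $[c,k]$ are in $L$, by A\ref{a:sc}. Those above $k$ are in neither set. Choose $j\in[c,k]$ with the largest value of $f$. Then $U_j=[c,k']$, and
\[
u_j\bigl(\overline m,\BR(\overline m,U_j)\bigr)=u_j\bigl(z_{ck'}(\overline m)\bigr)\ge u_j(y)>u_j(x)=u_j(\sigma).
\]
This violates \eqref{eq:unravel}. So no equilibrium is more persuasive than $\overline\sigma$, and every most persuasive equilibrium must be payoff-equivalent to $\overline\sigma$. \qed

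\subsection{Proof of Theorem~\ref{thm:outcome}}\label{pf:outcome}

Let $\sigma$ be most persuasive. By Theorem~\ref{thm:unique}, its payoffs are $w$. Consider a pool $[i,k]$ of $\sigma$, with offer $x=z_{ik}(m)$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $w_k=u_k(x)\le v_k\le w_k$. So $k$ is the top of a block, and $(i,m)$ solves problem $k$.

No type $t$ with $i\le t<k$ is a top. Otherwise $u_t(x)=w_t=v_t$, so $x$ would deter $t$. Since $b_{ik}(m)<b_{t+1,k}(m)$ by A\ref{a:strict}, Lemma~\ref{lem:slack} would then give $u_k(x)<v_k$. Hence the pools of $\sigma$ are exactly the blocks, and $i=i_k$.

It remains to exclude $m>m_k$. In that case type $k$ gets $v_k$ from both $z_{ik}(m_k)$ and $z_{ik}(m)$. By A\ref{a:qc}, it gets more than $v_k$ from $z_{ik}(m')$ for every $m'\in(m_k,m)$. But $(i,m')$ is feasible in problem $k$ when $m'$ is close to $m$. This is trivial if $i=1$. If $i>1$, it follows by continuity, because A\ref{a:sc} gives $u_{i-1}(x)<u_{i-1}(x_k)\le v_{i-1}$. This contradicts the definition of $v_k$. Therefore $m=m_k$ and $x=x_k$. \qed

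\end{document}
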